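\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{thmd}{Theorem~D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remarks}{Remark}

\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\conc{{^\smallfrown}}
\newcommand\last[2]{\eth_{#1,#2}}
\newcommand\br{\blacktriangleright}
\newcommand\img{\text{``}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ssup}{ssup}

\title{Transforming cubes into finite sets}
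\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove in \textsf{ZFC} that, for every positive integer $n$, there is a map from $[\omega_n]^{n+1}$ to $[\omega_n]^{<\omega}$ under which the image of the cube of any uncountable set contains all finite subsets of some set of the same size.

It follows that $\omega_n\nrightarrow[\omega_1]^{n+1}_{\omega_1}$ holds if and only if Chang's conjecture $(\omega_n,\omega_1)\twoheadrightarrow(\omega_1,\omega)$ fails. Todorcevic proved this equivalence for $n=2$. Todorcevic and Zhang extended it to larger $n$ in the presence of a weak Kurepa tree with many branches, and left open whether the tree is needed.
\end{abstract}
\maketitle

\section{Introduction}
In what follows, $n$ is a positive integer, and $r$ is either a positive integer or the symbol ${<}\omega$.
The relation $\omega_n\rightarrow[\kappa]^r_\theta$ says that every $c:[\omega_n]^r\rightarrow\theta$ omits a color on $[X]^r$ for some $X\s\omega_n$ of size $\kappa$.
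The relation $\omega_n\rightarrow[\kappa]^r_{\theta,<\lambda}$ asks instead that $c$ take fewer than $\lambda$ values on $[X]^r$.
\emph{Chang's conjecture} $(\omega_n,\theta)\twoheadrightarrow(\kappa,\mu)$ is the relation $\omega_n\rightarrow[\kappa]^{<\omega}_{\theta,<\mu^+}$.

In \cite{RZ21,RZ}, Rinot and Zhang studied transformations of $[\kappa]^2$ whose range on any large family contains the square of a stationary set.
Composing with such a map upgrades a weak coloring to a strong one, so that one transformation yields many equivalences between partition relations.
Here we seek the same phenomenon in higher dimensions.
At $\omega_n$, the critical dimension is $n+1$, and we show that a cube of this dimension can be transformed into cubes of all finite dimensions at once.

\begin{thma}
There is a map $\mathbf t:[\omega_n]^{n+1}\rightarrow[\omega_n]^{<\omega}$ such that, for every uncountable $X\s\omega_n$, there is $Y\s\omega_n$ with $|Y|=|X|$ and
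$$[Y]^{<\omega}\s\mathbf t\img[X]^{n+1}.$$
\end{thma}

\begin{remarks}
The dimension cannot be lowered. Under \textsf{GCH}, the Erd\H{o}s--Rado theorem gives $\omega_n\rightarrow(\omega_1)^n_\omega$, so for every map from $[\omega_n]^n$ to finite sets there is an uncountable set on which all its values have the same size.
\end{remarks}

The main application concerns the higher-dimensional form of Todorcevic's theorem $\omega_1\nrightarrow[\omega_1]^2_{\omega_1}$ \cite{Tod87}, a problem that originates in the stepping-up method of Erd\H{o}s, Hajnal and Rado \cite{EHR65}.
Shore \cite{Sho74} showed that $\omega_n\nrightarrow[\omega_1]^{n+1}_{\omega_1}$ holds in $L$, and Todorcevic derived it from square principles; see the introduction of \cite{TZ26b} for the history.
Chang's conjecture is an evident obstruction, and Todorcevic \cite{Tod94} proved that for $n=2$ it is the only one.
Recently, Todorcevic and Zhang \cite[Theorem~1.2]{TZ26b} proved the same for every $n\ge2$, provided that there is a weak Kurepa tree with at least $\omega_n$ uncountable branches. For $n\ge3$, this hypothesis contradicts \textsf{GCH}, and they left open whether it can be removed. It can.

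\begin{thmb}
$\omega_n\nrightarrow[\omega_1]^{n+1}_{\omega_1}$ holds if and only if $(\omega_n,\omega_1)\twoheadrightarrow(\omega_1,\omega)$ fails.
\end{thmb}

More generally, at $\omega_n$ the square-bracket relations for uncountable sets stabilize at dimension $n+1$.

\begin{thmc}
For every uncountable cardinal $\kappa\le\omega_n$ and all nonzero cardinals $\theta,\lambda$:
\begin{enumerate}
\item $\omega_n\rightarrow[\kappa]^{n+1}_\theta$ iff $\omega_n\rightarrow[\kappa]^{<\omega}_\theta$;
\item $\omega_n\rightarrow[\kappa]^{n+1}_{\theta,<\lambda}$ iff $\omega_n\rightarrow[\kappa]^{<\omega}_{\theta,<\lambda}$.
\end{enumerate}
\end{thmc}

We also obtain an exact stepping-up lemma, and an extension of Shore's theorem to all forcing extensions of $L$.

\begin{thmd}
\begin{enumerate}
\item $\omega_{n+1}\nrightarrow[\omega_1]^{n+2}_{\omega_1}$ holds iff $\omega_n\nrightarrow[\omega_1]^{n+1}_{\omega_1}$ holds and $(\omega_{n+1},\omega_n)\twoheadrightarrow(\omega_1,\omega)$ fails;
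\item If $0^\sharp$ does not exist, then $\omega_n\nrightarrow[\omega_1]^{n+1}_{\omega_1}$ for all $n$.
\end{enumerate}
\end{thmd}

To prove Theorem~A, we must encode a finite set $s$ by $n+1$ points of $X$.
Some of these points are spent on shrinking an interval of ordinals to a small closed set that still contains $s$ and a long initial segment of a club.
If the shrinking reaches a countable set, what is left of the tuple can name an integer, and thereby $s$.
If it gets stuck, then the walks inside the closed set branch extensively, and the remaining points record a sequence of reversible moves whose length carries the message.
Two devices keep the count at $n+1$. The length of a walk replaces one coordinate in Kuratowski's free set theorem, and a member of $s$ that cannot be recovered from the other coordinates takes over the job of one of them.

Several ingredients are borrowed.
Reading an integer as an instruction for extracting ordinals from a walk follows \cite[\S4]{RZ}.
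The dichotomy between a long branch and abundant splitting comes from \cite{EHR65,Tod94}.
Our notion of thickness is an iterated form of the triviality of a $C$-sequence \cite[\S10.3]{Tod07}.
Lemma~\ref{osc} is a version of Todorcevic's oscillation argument (compare \cite{TZ26a}), and we recover limit ordinals as in the square-bracket operation of \cite{Tod87}.
Counting reductions with the help of Kuratowski's theorem is an idea of Raghavan and Todorcevic \cite{RT}, who built on Baumgartner \cite{Bau86}.

\subsection{Organization of this paper}
Section~\ref{walks} relativizes walks on ordinals to closed sets and proves the oscillation lemma.
Section~\ref{rich} shows how to encode a finite set by a few sufficiently branching walks.
Section~\ref{main} proves Theorem~A.
Section~\ref{colorings} derives Theorems B, C and~D.

\subsection{Notation and conventions}
The image of $A$ under $f$ is $f\img A$.
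For a set of ordinals $a$, $\ssup(a):=\sup\{\alpha+1\mid\alpha\in a\}$, $\acc^+(a)$ is the set of all $\alpha>0$ with $\sup(a\cap\alpha)=\alpha$, and $\acc(a):=a\cap\acc^+(a)$. Its element of index $k$ is $a(k)$.
For a finite sequence of ordinals $t$, its length is $\ell(t)$ and its largest entry is $\max(t)$, where $\max(\emptyset):=0$.
We write $t\sq t'$ when $t$ is an initial segment of $t'$.
For distinct functions $b,b'$ on the same ordinal, $\Delta(b,b')$ is the first place at which they differ.

\section{Walks inside closed sets}\label{walks}

Fix a $C$-sequence $\langle C_\beta\mid\beta<\omega_n\rangle$ such that $C_{\beta+1}=\{\beta\}$ and, for limit $\beta>0$, $C_\beta$ is a club in $\beta$ of order type $\cf(\beta)$.

\subsection{Walks on ordinals}
For $\alpha\le\beta<\omega_n$, the walk from $\beta$ to $\alpha$ steps from each $\eta>\alpha$ to $\min(C_\eta\setminus\alpha)$, and ends at $\alpha$.
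Its code \cite{Tod87} is given by $\rho_0(\alpha,\alpha):=\emptyset$ and
$$\rho_0(\alpha,\beta):=\langle\otp(C_\beta\cap\alpha)\rangle\conc\rho_0(\alpha,\min(C_\beta\setminus\alpha)).$$
For a limit ordinal $\delta$ with $0<\delta<\beta$, the ordinal $\last{\delta}{\beta}$ of \cite{RZ21} is the first $\eta$ on the walk from $\beta$ to $\delta$ for which $\sup(C_\eta\cap\delta)=\delta$.
The finitely many clubs met before it are bounded below $\delta$, and this gives the following standard fact.

\begin{fact}\label{basic}
Let $\delta,\beta$ be as above, and $\eta:=\last{\delta}{\beta}$.
\begin{enumerate}
\item Either $\eta=\delta$, or $\rho_0(\delta,\beta)=\rho_0(\eta,\beta)\conc\langle\otp(C_\eta\cap\delta)\rangle$;
\item For all large enough $\alpha<\delta$, $\rho_0(\alpha,\beta)=\rho_0(\eta,\beta)\conc\rho_0(\alpha,\eta)$.
\end{enumerate}
\end{fact}

\begin{defn}
Let $F\s\omega_n$ be a closed set with a largest element $\gamma$. For every $y\le\gamma$, whether or not it lies in $F$, and every ordinal $\nu$, let:
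\begin{itemize}
\item $\pi_F(y):=\otp(F\cap y)$;
\item $w_F(y):=\rho_0(\pi_F(y),\pi_F(\gamma))$ and $h_F(y):=\max(w_F(y))$;
\item $F^{\le\nu}:=\{x\in F\mid h_F(x)\le\nu\}$.
\end{itemize}
\end{defn}

In the next two lemmas, $F$ and $\gamma$ are as in this definition.

\begin{lemma}\label{node}
Let $\delta\in\acc(F)\cap\gamma$. There are a finite sequence $t_F(\delta)$, an ordinal $\epsilon_\delta<\delta$, and a weakly increasing function $e_\delta$ on $(\epsilon_\delta,\delta)$ that is not eventually constant, such that:
\begin{enumerate}
\item $t_F(\delta)\conc\langle e_\delta(y)\rangle\sq w_F(y)$ for all $y\in(\epsilon_\delta,\delta)$;
\item If $h_F(\delta)>\nu$, then $\max(t_F(\delta)\conc\langle e_\delta(y)\rangle)>\nu$ for all large enough $y<\delta$;
\item If $y\in\acc(F)\cap(\epsilon_\delta,\delta)$ and $w_F(y)\neq t_F(\delta)\conc\langle e_\delta(y)\rangle$, then $e_\delta(z)=e_\delta(y)$ for all large enough $z<y$.
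\end{enumerate}
Thus $t_F(\delta)$ is the longest sequence that is an initial segment of $w_F(y)$ for all large enough $y<\delta$.
\end{lemma}
\begin{proof}
The map $\pi_F$ is weakly increasing and sends $\delta$ cofinally into the limit ordinal $\pi_F(\delta)$.
Put $\eta:=\last{\pi_F(\delta)}{\pi_F(\gamma)}$, $t_F(\delta):=\rho_0(\eta,\pi_F(\gamma))$ and $e_\delta(y):=\otp(C_\eta\cap\pi_F(y))$.
The values of $e_\delta$ converge from below to $\otp(C_\eta\cap\pi_F(\delta))$, so Fact~\ref{basic} gives (1) and (2).
In (3), $\pi_F(y)$ is a limit ordinal outside the closed set $C_\eta$, so $C_\eta$ is bounded below it.
\end{proof}

\begin{lemma}\label{shrink}
\begin{enumerate}
\item $w_F$ is injective on $F$;
\item $F^{\le\nu}$ is closed, and its largest element is $\gamma$;
\item If $|F|\le\aleph_d$, then $h_F$ takes values in $\omega_d$, and $|F^{\le\nu}|<\aleph_d$ for all $\nu<\omega_d$.
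\end{enumerate}
\end{lemma}
\begin{proof}
(1) A walk is determined by its starting point and its code.

(2) This follows from Lemma~\ref{node}(2) and $h_F(\gamma)=0$.

(3) As $\pi_F(\gamma)<\omega_{d+1}$, all clubs involved have order type at most $\omega_d$.
For $d>0$, the bound on the size follows from (1).
For $d=0$, note that for finite $\nu$ there are at most $\nu+1$ possible first steps from $\beta$ with entry $\le\nu$. So, by induction on $\beta$, only finitely many $\alpha\le\beta$ satisfy $\max(\rho_0(\alpha,\beta))\le\nu$.
\end{proof}

\subsection{Oscillation}
\begin{lemma}\label{osc}
For every $\Theta<\omega_n$ of cofinality $\omega_1$, there is $k(\Theta)<\omega$ with the following property.
Every club $E\s\Theta$ consisting of ordinals of cofinality $\omega$ has a club subset $E'$ such that, whenever $k(\Theta)\le k_0<\omega$ and
$$\epsilon_1<\delta_1\le\epsilon_2<\delta_2\le\dots\le\epsilon_q<\delta_q,\qquad\delta_1,\ldots,\delta_q\in E',$$
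there is $\delta'\in E\cap(\epsilon_q,\delta_q)$ for which $\{C_{\delta'}(k)\mid k_0\le k<\omega\}$ is covered by the intervals $(\epsilon_j,\delta_j)$ and meets each of them.
\end{lemma}
\begin{proof}
Let $S\s\Theta$ be a stationary set of ordinals of cofinality $\omega$. Call $k$ \emph{free for $S$} if $\{\delta\in S\mid C_\delta(k)>\lambda\}$ is stationary for every $\lambda<\Theta$.
Some $k$ is free for $S$, since otherwise one $\lambda<\Theta$ would bound $C_\delta$ for almost all $\delta\in S$. All larger integers are then free as well.
Let $k(\Theta)$ be free for the set of all ordinals of cofinality $\omega$ below $\Theta$, and hence for $E$.

\begin{claim}
Suppose that $k$ is free for $S$, and $\lambda<\Theta$. There are a stationary $S'\s S$, an integer $k'>k$ free for $S'$, and $\lambda'<\Theta$, such that $\lambda<C_\delta(k)\le C_\delta(k'-1)\le\lambda'$ for all $\delta\in S'$.
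\end{claim}
\begin{proof}
By pressing down, $\delta\mapsto C_\delta(k)$ is bounded in $\Theta$ on some stationary $S''\s\{\delta\in S\mid C_\delta(k)>\lambda\}$.
Let $k'$ be the least integer free for $S''$, so that $k'>k$.
As $k'-1$ is not free for $S''$, we obtain $S'$ by removing a nonstationary set.
\end{proof}

Fix a continuous $\in$-chain of length $\omega_1$ of countable elementary submodels of a large enough $\mathcal H_\chi$, containing $\Theta$, $E$ and the $C$-sequence. Let $E'$ consist of the ordinals $\sup(M\cap\Theta)$ for $M$ in the chain.
Given the intervals, let $M_j$ be the model corresponding to $\delta_j$, and put $S_0:=E$.
For $j=1,\ldots,q$, apply the claim inside $M_j$ to $S_{j-1}$, $k_{j-1}$ and some $\lambda\ge\epsilon_j$, obtaining $S_j\in M_j$ and $k_j$.
Then $C_\delta(k)\in(\epsilon_j,\delta_j)$ whenever $\delta\in S_j$ and $k_{j-1}\le k<k_j$.
Any $\delta'\in S_q\cap M_q$ works.
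\end{proof}

\section{Rich sets of sequences}\label{rich}

Write $\mathcal S:={}^{<\omega}\omega_n$.

\begin{defn}
For $t,t'\in\mathcal S$, a finite $A\s\mathcal S$ and an ordinal $\nu$, say that $t'$ \emph{escapes $(A,\nu)$ from $t$} if $t'$ properly extends $t$, no member of $A$ extends $t'\restriction(\ell(t)+1)$, and $\max(t')>\nu$.

For a limit ordinal $\nu^*$, a set $\Lambda\s{}^{<\omega}\nu^*$ is \emph{rich in $\nu^*$} if there is a $\s$-decreasing sequence $\langle N_\alpha\mid\alpha<\omega^2\rangle$ of nonempty sets of initial segments of members of $\Lambda$ such that,
for all $\alpha<\omega^2$, $t\in N_{\alpha+1}$, finite $A\s\mathcal S$, $\nu<\nu^*$ and $k<\omega$, some $t'\in N_\alpha$ of length at least $k$ escapes $(A,\nu)$ from $t$.
\end{defn}

\begin{lemma}\label{getrich}
Let $F$ be a closed set with largest element $\gamma$, $Z\s\gamma$, and $\nu^*$ a nonzero limit ordinal.
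Suppose that $\langle D_\alpha\mid\alpha\le\omega^3\rangle$ is a $\s$-decreasing sequence of nonempty subsets of $\acc(F)\cap\acc^+(Z)\cap\gamma$, and that:
\begin{enumerate}
\item[(i)] $h_F(y)<\nu^*$ for all $y\in Z$;
\item[(ii)] For all $\alpha<\omega^3$, $\delta\in D_{\alpha+1}$, $\epsilon<\delta$ and $\nu<\nu^*$, there is $\delta'\in D_\alpha\cap(\epsilon,\delta)$ with $h_F(\delta')>\nu$.
\end{enumerate}
Then $w_F\img Z$ is rich in $\nu^*$.
\end{lemma}
\begin{proof}
We omit the subscript $F$.

\begin{claim}
For all $\delta\in D_{\alpha+2}$ and $\epsilon\in[\epsilon_\delta,\delta)$, there is $\delta'\in D_\alpha\cap(\epsilon,\delta)$ such that $t(\delta)\conc\langle e_\delta(\delta')\rangle\sq t(\delta')$.
\end{claim}
\begin{proof}
Pick $\bar\delta\in D_{\alpha+1}\cap(\epsilon,\delta)$ and $y\in Z\cap(\bar\delta,\delta)$.
By (i) and (ii), there is $\delta'\in D_\alpha\cap(\epsilon,\bar\delta)$ with $h(\delta')>h(y)$.
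As $e_\delta(\delta')\le e_\delta(y)$, all entries of $t(\delta)\conc\langle e_\delta(\delta')\rangle$ are at most $h(y)$, so this sequence differs from $w(\delta')$.
By Lemma~\ref{node}(3), it is an initial segment of $w(z)$ for all large enough $z<\delta'$, and hence of $t(\delta')$.
\end{proof}

Let $N_\alpha:=\{t(\delta)\mid\delta\in D_{\omega\cdot\alpha}\}$. Its members are initial segments of members of $w\img Z$.
Suppose that $\delta\in D_{\omega\cdot\alpha+\omega}$, $A$, $\nu$ and $k$ are given, and put $\beta:=\omega\cdot\alpha+2k$.
Each value of $e_\delta$ is taken only boundedly often. So the claim, applied with a large $\epsilon$, gives $\delta_1\in D_{\beta+3}$ such that $t(\delta_1)$ properly extends $t(\delta)$ and no member of $A$ extends $t(\delta_1)\restriction(\ell(t(\delta))+1)$.
By (ii), pick $\delta_2\in D_{\beta+2}\cap(\epsilon_{\delta_1},\delta_1)$ with $h(\delta_2)>\nu$. Then $t(\delta_1)\sq t(\delta_2)$.
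The claim and Lemma~\ref{node}(2) give $\delta_3\in D_\beta$ with $t(\delta_2)\sq t(\delta_3)$ and $\max(t(\delta_3))>\nu$.
Finally, $k$ more applications of the claim extend $t(\delta_3)$ to a member of $N_\alpha$ of length at least $k$.
\end{proof}

For a finite $B\s\mathcal S$, let $H(B)$ be the Skolem hull of $B$ in $(\mathcal H_{\omega_{n+1}},{\in},{\lhd})$, where $\lhd$ is a fixed well-ordering. We need the following form of Kuratowski's theorem \cite{Kur51}.

\begin{lemma}\label{kur}
Suppose that $1\le d\le n$, $B\s{}^{<\omega}\omega_d$ is finite, and $t\in B$ has $\max(t)$ as large as possible. Then $B\s H(B')$ for some $B'\s B$ with $t\in B'$ and $|B'|\le d$.
\end{lemma}
\begin{proof}
The hull of $B_1:=\{t\}$ contains an injection from ${}^{<\omega}(\max(t)+1)$ to $\omega_{d-1}$.
Suppose that $j<d$ and $H(B_j)$ contains an injection $f$ from a superset of $B$ to $\omega_{d-j}$.
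Form $B_{j+1}$ by adding the $t'\in B$ for which $f(t')$ is largest.
Composing $f$ with an injection from $f(t')+1$ to $\omega_{d-j-1}$ continues the recursion.
In the end, $H(B_d)$ contains an injection from a superset of $B$ to $\omega$, so it contains every member of $B$.
\end{proof}

For each finite $B\s\mathcal S$, fix a surjection $\phi_B:\omega\rightarrow H(B)\cap[\mathcal S]^{<\omega}$.
Let $K(B)$ be the union of all $\phi_{B'}(k)$, where $B'$ is a set of initial segments of members of $B$ and $k$ is at most the length of some member of $B$.
Then $K(B)$ is finite. It is also \emph{monotone}: it can only grow when we add sequences to $B$ or extend those already there.

For a tuple $\vec u$ of members of $\mathcal S$, put $\vec u^{\,-l}:=\{u_j\mid j\neq l\}$, and let $\vec u[l/u']$ be the result of replacing $u_l$ by $u'$.
Fix $\psi:\omega\rightarrow\omega\times\omega$ taking every value infinitely often.

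\begin{defn}
Let $P\s\mathcal S$ be finite. A tuple $\vec u$ is \emph{$P$-reducible} if, for some $l$:
\begin{itemize}
\item $\max(u_l)>\max(u_j)$ for all $j\neq l$;
\item $K(P\cup\vec u^{\,-l})$ contains an initial segment of $u_l$, but not $u_l$ itself.
\end{itemize}
Its \emph{$P$-reduct} is then $\vec u[l/t]$, where $t$ is the longest such initial segment.

Reduction shortens a sequence, so repeated reduction of $\vec u$ gives a finite list $\vec u=\vec u_q,\vec u_{q-1},\ldots,\vec u_0$ with $\vec u_0$ irreducible. Call $q$ the \emph{$P$-depth} of $\vec u$.
Writing $\psi(q)=(j,k)$, let $\mathbf g(P,\vec u):=\phi_{P\cup\im(\vec u_j)}(k)$ if $j\le q$, and $\mathbf g(P,\vec u):=\emptyset$ otherwise.
\end{defn}

\begin{thm}\label{code}
Suppose that $1\le d\le n$, $\nu^*\le\omega_d$ is a nonzero limit ordinal, $\Lambda_0,\ldots,\Lambda_d$ are rich in $\nu^*$, and $W\s{}^{<\omega}\nu^*$ is finite and nonempty.

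Then there is $P\s W$ with $|P|<d$ such that, whenever $P\s P'\s W$ and $W_0\s W$, there is $\vec u\in\Lambda_0\times\dots\times\Lambda_{d-|P|}$ satisfying:
\begin{enumerate}
\item $\mathbf g(P',\vec u)=W_0$;
\item For some $l$, $\max(u_l)>\max(t)$ for all $t\in W$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\langle N^l_\alpha\mid\alpha<\omega^2\rangle$ witness the richness of $\Lambda_l$.
Call a pair $(P,\vec t\,)$ \emph{admissible} if $P\s W$, $|P|\le d$, $\vec t=\langle t_l\mid l\le d-|P|\rangle$ with $t_l\in N^l_{\omega\cdot(2|P|+2)}$, and $W\s H(P\cup\im(\vec t\,))$.
Lemma~\ref{kur}, applied to $W$, shows that admissible pairs exist. Fix one with $|P|$ minimal.
Put $r:=d-|P|$ and $\beta:=\omega\cdot(2|P|)$.

A \emph{state} is a tuple $\vec u=\langle u_l\mid l\le r\rangle$ with $t_l\sq u_l\in N^l_\beta$ for all $l$. It has \emph{rank at least $\alpha$} if $u_l\in N^l_\alpha$ for all $l$.
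An index $l$ is \emph{covered} in $\vec u$ if $u_l\in K(P\cup\vec u^{\,-l})$.

\begin{claim}\label{move}
Suppose that $\alpha\ge\beta$, $\vec u$ is a state of rank at least $\alpha+2$, $l\le r$, $A\s\mathcal S$ is finite, and $\nu<\nu^*$.
Then there is $u'\in N^l_\alpha$ escaping $(A,\nu)$ from $u_l$ such that some $l'\neq l$ is covered in $\vec u[l/u']$.
\end{claim}
\begin{proof}
We may assume that $\nu$ bounds all entries of all sequences in $W\cup\im(\vec u)$.
Pick $u''\in N^l_{\alpha+1}$ escaping $(A,\nu)$ from $u_l$.
The members of $P$ and the terms of $\vec u[l/u'']$ form a list of $d+1$ sequences. By Lemma~\ref{kur}, some item on this list, other than $u''$, lies in the hull of the remaining items.

This item is not a member $t$ of $P$. Otherwise, $P\setminus\{t\}$ would form an admissible pair with the tuple obtained by appending any member of $N^{r+1}_\beta$ to $\vec u[l/u'']$, contrary to minimality.

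So there are $l'\neq l$ and $k<\omega$ with $\{u_{l'}\}=\phi_{B'}(k)$, where $B':=P\cup\{u''\}\cup\{u_j\mid j\neq l,l'\}$.
Let $u'\in N^l_\alpha$ be an extension of $u''$ of length at least $k$.
\end{proof}

Applying the claim to $\vec t$, we get a state $\vec x$ of rank at least $\beta+\omega$ that has a covered index, and has a term with an entry above all entries of members of $W$.
In particular, $r\ge1$, so $|P|<d$.

Next, define when a state is \emph{ready for} a finite sequence of indices.
Every state is ready for the empty sequence.
A state $\vec u$ is ready for $\langle l\rangle\conc\sigma$ if $l$ is covered in $\vec u$ and, for all finite $A$ and all $\nu<\nu^*$, there is $u'$ escaping $(A,\nu)$ from $u_l$ such that $\vec u[l/u']$ is a state ready for $\sigma$.
A state that is ready for a sequence is ready for all its initial segments.

\begin{claim}
There is $\sigma:\omega\rightarrow r+1$ such that $\vec x$ is ready for $\sigma\restriction L$ for every $L<\omega$.
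\end{claim}
\begin{proof}
We show by induction on $L$ that a state of rank at least $\beta+2L$ with a covered index is ready for some sequence of length $L$. K\"onig's lemma then gives $\sigma$.

Let $\vec u$ have rank at least $\beta+2L+2$, with $l$ covered.
For each pair $(A,\nu)$, Claim~\ref{move} and the induction hypothesis give a $u'$ escaping $(A,\nu)$ from $u_l$ and a sequence $\sigma_{A,\nu}$ of length $L$ for which $\vec u[l/u']$ is ready.
The pairs are directed under the coordinatewise order, and there are only finitely many sequences of length $L$. So one sequence $\sigma'$ equals $\sigma_{A,\nu}$ for cofinally many pairs.
Escaping a larger pair implies escaping a smaller one, so $\vec u$ is ready for $\langle l\rangle\conc\sigma'$.
\end{proof}

Let $P'$ and $W_0$ be given.
Form $\vec z$ from $\vec x$ by extending $x_l$ to a member of $\Lambda_l$ for each $l\notin\im(\sigma)$. Let $j$ be the $P'$-depth of $\vec z$.
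By admissibility, $W\s H(P'\cup\im(\vec z))$, so $W_0=\phi_{P'\cup\im(\vec z)}(k)$ for some $k$.
Choose $L$ with $\sigma\img L=\im(\sigma)$ and $\psi(j+L)=(j,k)$.

Starting from $\vec x^{\,0}:=\vec x$ and $\vec z^{\,0}:=\vec z$, we construct states $\vec x^{\,m}$ and tuples $\vec z^{\,m}$, for $m\le L$, such that:
\begin{itemize}
\item $\vec x^{\,m}$ is ready for $\langle\sigma(m),\ldots,\sigma(L-1)\rangle$;
\item If $l$ occurs in this sequence, then $z^m_l=x^m_l$. Otherwise, $x^m_l\sq z^m_l\in\Lambda_l$.
\end{itemize}
For $m<L$, put $l:=\sigma(m)$ and $A:=K(P'\cup(\vec z^{\,m})^{-l})$, and let $\nu<\nu^*$ be the largest entry occurring in $\vec z^{\,m}$.
Readiness gives $u'$ escaping $(A,\nu)$ from $x^m_l$ such that $\vec x^{\,m+1}:=\vec x^{\,m}[l/u']$ is ready for the rest of the sequence.
Let $\vec z^{\,m+1}:=\vec z^{\,m}[l/u'']$, where $u''$ is $u'$ if $l$ occurs again before $L$, and is an extension of $u'$ in $\Lambda_l$ otherwise.

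As $l$ is covered in $\vec x^{\,m}$, monotonicity gives $z^m_l=x^m_l\in A$. No longer initial segment of $u''$ lies in $A$, and $\max(u'')>\nu$. Hence $\vec z^{\,m}$ is the $P'$-reduct of $\vec z^{\,m+1}$.

It follows that $\vec u:=\vec z^{\,L}$ lies in $\Lambda_0\times\dots\times\Lambda_r$ and has $P'$-depth $j+L$, and that the tuple of index $j$ in its list of reducts is $\vec z$. So $\mathbf g(P',\vec u)=W_0$.
Clause~(2) holds because $\vec u$ extends $\vec x$ termwise.
\end{proof}

\section{The transformation}\label{main}

We prove Theorem~A by induction on $n$. For $n=1$, compose a witness to $\omega_1\nrightarrow[\omega_1]^2_{\omega_1}$ \cite{Tod87} with a surjection from $\omega_1$ onto $[\omega_1]^{<\omega}$.

From now on, $n\ge2$ and $\mathbf t'$ witnesses the theorem for $n-1$.
As $\Omega:=\omega_n\setminus\omega_{n-1}$ has size $\aleph_n$, it suffices to define $\mathbf t:[\Omega]^{n+1}\rightarrow[\omega_n]^{<\omega}$ and to handle subsets of $\Omega$.
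Fix distinct $b_\alpha\in{}^{\omega_{n-1}}2$ for $\alpha\in\Omega$, and write $\Delta(\alpha,\beta):=\Delta(b_\alpha,b_\beta)$. These values lie below every element of $\Omega$.
For each countable $F\s\omega_n$, fix $\varphi_F:\omega\rightarrow[F]^{<\omega}$ taking every value infinitely often.

\subsection{Definition of the map}
\begin{defn}
Let $\gamma\in\Omega$, let $s\s\gamma$ be finite, and let $\vec v$ be a finite list of ordinals below $\gamma$, called \emph{keys}.
The \emph{descent} of $(\gamma,s,\vec v)$ starts with $F_0:=\gamma+1$. Write $h_l$ for $h_{F_l}$. For $l<n-1$, step $l$ is as follows.

$\br$ If some key is still unused, and the first unused key $v$ satisfies $h_l(v)>h_l(x)$ for all $x\in s$, then the step \emph{uses} $v$, and $F_{l+1}:=F_l^{\le h_l(v)}$.

$\br$ Otherwise, the step is \emph{idle}, and $F_{l+1}:=F_l^{\le\max(h_l\img s)}$. If $s$ is empty, the descent stops instead.
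\end{defn}

By Lemma~\ref{shrink}, $F_l$ is closed, contains $s\cup\{\gamma\}$, and has size at most $\aleph_{n-1-l}$.
Say that $s^*\s s$ \emph{supports} the first $i$ steps if, for each idle step $l<i$, it contains a point at which $h_l\restriction s$ is largest. In that case, the descents of $(\gamma,s,\vec v)$ and $(\gamma,s^*,\vec v)$ have the same first $i$ steps.

For a closed set $F$ with largest element $\gamma$, and finite sets $s$ and $Q=\{y_0<\dots<y_r\}$ below $\gamma$, let
$$\mathbf g_F(s,Q):=\{x\in F\mid w_F(x)\in\mathbf g(w_F\img s,\langle w_F(y_0),\ldots,w_F(y_r)\rangle)\}.$$
This set is finite, by Lemma~\ref{shrink}(1).

Now let $u\in[\Omega]^{n+1}$ and $\gamma:=\max(u)$.
The \emph{mark} of a point $\alpha\in u\cap\gamma$ is $\Delta(\alpha,\gamma)$. The point is \emph{even} or \emph{odd} according to the value of $b_\gamma$ at its mark.
Let $Q$ be the set of points with the largest mark, and $s^*:=u\cap\min(Q)$.
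List the points of $(u\cap\gamma)\setminus(Q\cup s^*)$ in order of increasing marks, and then replace each odd point by its mark. Call the resulting list $\vec v$, and let $F_0,F_1,\ldots$ be the descent of $(\gamma,s^*,\vec v)$.

Define $\mathbf t(u)$ by the first of the following rules that applies. Whenever an object required by that rule is not well defined, let $\mathbf t(u):=\emptyset$.

\begin{enumerate}
\item[(R0)] If the $n$ marks are distinct and all $n$ points have the same parity, then $\mathbf t(u)$ is the value of $\mathbf t'$ at the set of marks.
\item[(R1)] If $|Q|\ge2$, let $i$ be least such that all keys are used in the first $i$ steps and some $y\in Q$ satisfies $h_i(y)>h_i(x)$ for all $x\in s^*$. Then $\mathbf t(u):=\mathbf g_{F_i}(s^*,Q)$.
\item[(R2)] If $Q=\{y\}$ with $y$ even, let $y'$ be the unique odd point. Then $\mathbf t(u):=\mathbf g_{F_{n-1}}(\emptyset,\{y,y'\})$.
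\item[(R3)] If $Q=\{y\}$ with $y$ odd, let $F:=F_{n-1}$ and $h:=h_F$. Let $\xi$ be the largest mark and $\xi'$ the smallest. Compute in turn
\begin{align*}
\delta'&:=\min(F^{\le h(\xi)}\setminus y), & \xi^*&:=\min(F^{\le h(\delta')}\setminus\xi),\\
k_0&:=\otp(C_{\xi^*}\cap\xi'), & k&:=\min\bigl(h\img(F\cap(C_{\delta'}(k_0),\delta'))\bigr),\\
\delta&:=\min(F^{\le k-1}\setminus\delta'), & q&:=|\{C_\delta\cap C_{\delta'}(j)\mid k_0\le j<\omega\}|.
\end{align*}
Then $\mathbf t(u):=\varphi_F(q)$.
\end{enumerate}

\subsection{Branches and frames}
Fix an uncountable $X\s\Omega$, and put $\kappa:=|X|$. This cardinal is regular, and we may assume that $\otp(X)=\kappa$.
For $b\in{}^{\omega_{n-1}}2$, let
$$\Xi(b):=\{\Delta(b_\alpha,b)\mid\alpha\in X,\ b_\alpha\neq b\}.$$

\begin{lemma}\label{branch}
If $|\Xi(b)|=\kappa$ for some $b$, then $[Y]^{<\omega}\s\mathbf t\img[X]^{n+1}$ for some $Y$ of size $\kappa$.
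\end{lemma}
\begin{proof}
Choose $\Xi\s\Xi(b)$ of order type $\kappa$ on which $b$ is constant.
Given $a\in[\Xi]^n$, pick for each $\xi\in a$ some $\alpha_\xi\in X$ with $\Delta(b_{\alpha_\xi},b)=\xi$.
There are $\kappa$ many $\gamma\in X$ with $\Delta(b_\gamma,b)>\max(a)$, so we may pick one above all the $\alpha_\xi$.
Rule (R0) applies to $\{\alpha_\xi\mid\xi\in a\}\cup\{\gamma\}$ and returns $\mathbf t'(a)$.
So $\mathbf t'\img[\Xi]^n\s\mathbf t\img[X]^{n+1}$, and the induction hypothesis applies.
\end{proof}

\begin{defn}
A \emph{frame over $Y$} consists of:
\begin{itemize}
\item an ordinal $\Theta<\omega_n$ of cofinality $\omega_1$;
\item a club $E_0\s\Theta$ of order type $\omega_1$, all of whose points have cofinality $\omega$;
\item a set $\Gamma\s X$ with $\sup(\Gamma)\ge\Theta$;
\item for each $\gamma\in\Gamma$, a strictly increasing sequence $\langle\xi^\gamma_m\mid m<\omega\rangle$ in $\omega_{n-1}$.
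\end{itemize}
Writing $\xi^\gamma_\omega:=\sup_m\xi^\gamma_m$ and $Z^\gamma_m:=\{\alpha\in X\setminus\{\gamma\}\mid\Delta(\alpha,\gamma)=\xi^\gamma_m\}$, we require, for all $\gamma\in\Gamma$ and $m<\omega$:
\begin{enumerate}
\item[(F1)] $b_\gamma(\xi^\gamma_m)\equiv m\pmod2$;
\item[(F2)] $E_0\s\acc^+(Z^\gamma_m)$;
\item[(F3)] $|C_{\xi^\gamma_\omega}\cap\xi^\gamma_0|\ge k(\Theta)$;
\item[(F4)] $Z^\gamma_0=Y$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{frames}
Suppose that $|\Xi(b)|<\kappa$ for all $b$. Then there is $Y\s X$ of size $\kappa$ such that every finite subset of $Y$ lies below the ordinal $\Theta$ of some frame over $Y$.
\end{lemma}
\begin{proof}
Fix a continuous $\in$-chain $\langle M_\iota\mid\iota<\kappa\rangle$ of elementary submodels of a large enough $\mathcal H_\chi$, containing $X$ and $\langle b_\alpha\mid\alpha\in\Omega\rangle$, with $|M_\iota|<\kappa$ and $M_\iota\cap\kappa\in\kappa$.

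\begin{claim}
Let $M$ be one of these models, and $\gamma\in X\setminus M$. There is a strictly increasing sequence $\langle\xi^\gamma_m\mid m<\omega\rangle$ satisfying \textup{(F1)} such that each $Z^\gamma_m$ belongs to $M$ and has size $\kappa$.
\end{claim}
\begin{proof}
Suppose that $\sigma\in M$ is a proper initial segment of $b_\gamma$, and $e<2$.
In $M$, extend $\sigma$ to $b\in{}^{\omega_{n-1}}2$ by recursion, letting $b(\xi)=1-e$ iff $(b\restriction\xi)\conc\langle1-e\rangle\sq b_\alpha$ for $\kappa$ many $\alpha\in X$.
As $\gamma\notin M$, we have $b\neq b_\gamma$. As $|\Xi(b)|<\kappa$, the ordinal $\xi:=\Delta(b_\gamma,b)\ge\dom(\sigma)$ is in $M$, and so is $\sigma':=b_\gamma\restriction(\xi+1)$.

The set $\{\alpha\in X\mid\sigma'\sq b_\alpha\}$ belongs to $M$ and contains $\gamma$, so it has size $\kappa$.
Since $b(\xi)\neq b_\gamma(\xi)$, the definition of $b$ forces $b_\gamma(\xi)=e$ and $b(\xi)=1-e$.
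Therefore $\{\alpha\in X\mid b\restriction(\xi+1)\sq b_\alpha\}$ has size $\kappa$. It belongs to $M$, and consists of the $\alpha\in X$ with $\Delta(\alpha,\gamma)=\xi$.
Now start with $\sigma=\emptyset$ and $e=0$, and repeat with $\sigma'$ and $1-e$.
\end{proof}

Given $\Theta$, we can secure (F3) by discarding an even number of initial terms.

$\br$ Suppose that $\kappa=\omega_1$. Let $\Theta:=\sup(X)$, and let $E_0$ consist of the ordinals below $\Theta$ that are limit points of every uncountable subset of $X$ lying in $M_0$.
Apply the claim to $M_0$ and each $\gamma\in X\setminus M_0$, securing (F3).
As $M_0$ is countable, $Z^\gamma_0$ has a constant value $Y$ on an uncountable set $\Gamma$.

$\br$ Suppose that $\kappa>\omega_1$. For each $\iota<\kappa$ of cofinality $\omega_1$, the set $X\cap M_\iota$ is an initial segment of $X$, and its supremum $\Theta_\iota$ has cofinality $\omega_1$.
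Apply the claim to $M_\iota$ and $\gamma_\iota:=\min(X\setminus M_\iota)$, securing (F3) for $\Theta_\iota$.
Each $Z^{\gamma_\iota}_m$ is unbounded below $\Theta_\iota$, so there is a club $E_0\s\Theta_\iota$ as required.
With $\Gamma:=\{\gamma_\iota\}$, this is a frame over $Z^{\gamma_\iota}_0\in M_\iota$.
By Fodor's lemma, $Z^{\gamma_\iota}_0$ has the same value $Y$ for stationarily many $\iota$.
\end{proof}

\subsection{Encoding a finite set}
In view of Lemmas \ref{branch} and \ref{frames}, the next theorem completes the proof of Theorem~A.

\begin{thm}
Suppose that we are given a frame over $Y$, and a finite $s\s Y\cap\Theta$ with $|s|\ge n$. Then every $s_0\s s$ belongs to $\mathbf t\img[X]^{n+1}$.
\end{thm}
\begin{proof}
A \emph{chain} consists of an ordinal $\gamma\in\Gamma$ above $\max(s)$, integers $0<m_1<\dots<m_a$ of which at most one is odd, keys $\vec v=\langle v_1,\ldots,v_a\rangle$, and a \emph{length} $i\le n-1$, such that:
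\begin{itemize}
\item If $m_j$ is even, then $v_j\in Z^\gamma_{m_j}\cap\gamma$. If $m_j$ is odd, then $v_j=\xi^\gamma_{m_j}$. We call the key even or odd accordingly;
\item All keys are used in the first $i$ steps of the descent $F_0,F_1,\ldots$ of $(\gamma,s,\vec v)$;
\item If no key is odd, then $\xi^\gamma_m\in F_i$ for infinitely many odd $m$.
\end{itemize}
We allow $a=0$. The chain \emph{covers} a set $A$ if $A\s F_i$, and $\gamma$ and all even keys are at least $\sup(A)$.
Its \emph{pattern} is the sequence $p\in{}^i2$ with $p(l)=0$ iff step $l$ is idle.

Order the finitely many patterns lexicographically, with a proper extension counting as larger.
Call a pattern \emph{thick} if, for some club $E\s E_0$, every proper initial segment of $E$ is covered by a chain with this pattern.
The empty pattern is thick. Let $p$ be the largest thick pattern, $i$ its length, and $E$ a witnessing club.

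Let $D\s E$ be a club. No tail of $D$ witnesses the thickness of a pattern above $p$. So, for each $\epsilon\in D$, there is $f(\epsilon)<\Theta$ such that no chain with a pattern above $p$ covers $D\cap(\epsilon,f(\epsilon))$.
Let $D^+$ be the club of all $\delta\in\acc(D)$ with $f\img(D\cap\delta)\s\delta$.
Define $D_0:=\acc(E)$ and $D_{\alpha+1}:=D_\alpha^+$, taking intersections at limit stages $\alpha\le\omega^3$. Subsets of covered sets are covered, so:
\begin{enumerate}
\item[$(*)$] If $\delta\in D_{\alpha+1}$ and $\epsilon<\delta$, then no chain with a pattern above $p$ covers $D_\alpha\cap(\epsilon,\delta)$.
\end{enumerate}

Let $E'\s E$ be given by Lemma~\ref{osc}. Pick a limit point $\hat\delta<\Theta$ of $D_{\omega^3}\cap\acc(E')$ above $\max(s)$, and fix a chain with pattern $p$ that covers $E\cap\hat\delta$.
From here on, $\gamma$, $a$, $m_j$, $v_j$, $F_l$ and $h_l$ refer to this chain, and we omit the superscript $\gamma$.
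Write $F:=F_i$, $h:=h_F$ and $w:=w_F$. Note that $s\s F$ and $D_0\cap\hat\delta\s\acc(F)$, and that $i-a$ of the first $i$ steps are idle.
Fix an even $m>0$ larger than all the $m_j$, and put $Z:=Z_m$.

\begin{claim}\label{stuck}
Suppose that $i<n-1$. Let $i_0$ be least such that all keys are used in the first $i_0$ steps.
Let $\delta\in D_{\alpha+1}$ and $y\in Z$, with $\delta<y<\hat\delta$. Then:
\begin{enumerate}
\item $h_l(y)\le\max(h_l\img s)$ whenever $i_0\le l<i$;
\item For every $\epsilon<\delta$, there is $\delta'\in D_\alpha\cap(\epsilon,\delta)$ with $h(\delta')>\max(h\img(s\cup\{y\}))$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Suppose that $l$ is the least counterexample, and append $y$ to the list of keys.
The first $l$ steps are unchanged. Step $l$, formerly idle, now uses $y$ and produces a superset of $F_{l+1}$, hence of $F$.
So we have a chain of length $l+1$ with pattern $(p\restriction l)\conc\langle1\rangle$, which is above $p$. It covers $D_\alpha\cap\delta$, contradicting $(*)$.

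(2) Put $\nu:=\max(h\img(s\cup\{y\}))$, and suppose that $D_\alpha\cap(\epsilon,\delta)\s F^{\le\nu}$. We contradict $(*)$ by lengthening the chain by one step.

$\br$ Suppose that some key is odd, or that $\xi_{m'}\in F^{\le\nu}$ for infinitely many odd $m'$.
Append the key $y$ if $h(y)>\max(h\img s)$, and append nothing otherwise.
By (1), the first $i$ steps are unchanged, and the next step produces $F^{\le\nu}$.

$\br$ Otherwise, there is an odd $m'>m$ with $\xi_{m'}\in F\setminus F^{\le\nu}$. Append the key $\xi_{m'}$.
As it lies in $F$, we have $h_l(\xi_{m'})\le\max(h_l\img s)$ for $i_0\le l<i$, so the first $i$ steps are unchanged.
As $h(\xi_{m'})>\nu$, the next step uses it and produces a superset of $F^{\le\nu}$.
\end{proof}

The three remaining claims exhaust the possibilities.

\begin{claim}
If $i<n-1$, then $s_0\in\mathbf t\img[X]^{n+1}$.
\end{claim}
\begin{proof}
Put $d:=n-1-i$, so that $d\ge1$ and $|F|\le\aleph_d$.
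The ordinal $\ssup(h\img(Z\cap(\epsilon,\hat\delta)))$ weakly decreases as $\epsilon<\hat\delta$ grows, so it has an eventual value $\nu^*\le\omega_d$.
Fix $\epsilon_*<\hat\delta$ above $\max(s)$ and $\min(D_1)$ at which this value is attained, and let $J:=(\epsilon_*,\hat\delta)$.

For each $\nu<\nu^*$, cofinally many $y\in Z\cap J$ satisfy $h(y)\ge\nu$.
So, by Claim~\ref{stuck}(2), for all $\delta\in D_{\alpha+1}\cap J$, $\epsilon<\delta$ and $\nu<\nu^*$, there is $\delta'\in D_\alpha\cap J\cap(\epsilon,\delta)$ such that $h(\delta')$ exceeds both $\nu$ and $\max(h\img s)$.
By Lemma~\ref{node}(2) and (F2), some $y\in Z\cap J$ also has $h(y)$ above both. Hence $\nu^*$ is a limit ordinal greater than $\max(h\img s)$.

Choose open intervals $J_0<\dots<J_d$ inside $J$, each meeting $D_{\omega^3}$.
By Lemma~\ref{getrich}, applied to $Z\cap J_l$ and the sets $D_\alpha\cap J_l$, each $\Lambda_l:=w\img(Z\cap J_l)$ is rich in $\nu^*$.
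Let $P$ be given by Theorem~\ref{code} for $W:=w\img s$.
As $|s|\ge n$, there is $s^*\s s$ of size exactly $i-a+|P|$ that supports the first $i$ steps and satisfies $P\s w\img s^*$.
Using $P':=w\img s^*$ and $W_0:=w\img s_0$, we obtain $Q\s Z\cap J$ of size $d-|P|+1\ge2$ such that $\mathbf g_F(s^*,Q)=s_0$ and $\max(h\img Q)>\max(h\img s)$.

Let $u$ consist of $\gamma$, the even keys, the points of $s^*\cup Q$ and, if some $m_j$ is odd, one point of $Z_{m_j}\cap(\max(Q),\hat\delta)$. Then $u\s X$, and
$$|u|=1+a+(i-a+|P|)+(d-|P|+1)=n+1.$$
The points of $s^*$ have mark $\xi_0$ and lie below $Q$. The points of $Q$ have the largest mark, $\xi_m$. The other points of $u\cap\gamma$ lie above $Q$ and have marks $\xi_{m_1}<\dots<\xi_{m_a}$.
So the definition of $\mathbf t(u)$ recovers $Q$, $s^*$ and $\vec v$, and therefore $F_0,\ldots,F_i$.
Rule (R1) applies, and by Claim~\ref{stuck}(1) the index it selects is $i$. Thus $\mathbf t(u)=s_0$.
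\end{proof}

Suppose from now on that $i=n-1$. Then $F$ is countable, $h$ takes values in $\omega$, and $F^{\le k}$ is finite for every $k<\omega$.
Fix $s^*\s s$ of size exactly $n-1-a$ that supports all $n-1$ steps.

\begin{claim}
If some $m_j$ is odd, then $s_0\in\mathbf t\img[X]^{n+1}$.
\end{claim}
\begin{proof}
Choose open intervals $J_0<J_1$ between $\max(s)$ and $\hat\delta$, each meeting $D_{\omega^3}$.
The function $h$ is unbounded on every infinite subset of $F$, and $D_{\alpha+1}\s\acc(D_\alpha)$. So, by Lemma~\ref{getrich}, both $w\img(Z\cap J_0)$ and $w\img(Z_{m_j}\cap J_1)$ are rich in $\omega$.
Apply Theorem~\ref{code} with $d=1$, which forces $P=\emptyset$. We get $y\in Z\cap J_0$ and $y'\in Z_{m_j}\cap J_1$ with $\mathbf g_F(\emptyset,\{y,y'\})=s_0$.

Let $u$ consist of $\gamma$, the $a-1$ even keys, the points of $s^*$, and $y,y'$. Then $|u|=n+1$.
The point $y$ is even and has the largest mark. The point $y'$ lies above $y$, is the only odd point, and has the odd key as its mark.
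So the definition of $\mathbf t(u)$ recovers $s^*$, $\vec v$ and $F$, and Rule (R2) returns $s_0$.
\end{proof}

\begin{claim}
If all $m_j$ are even, then $s_0\in\mathbf t\img[X]^{n+1}$.
\end{claim}
\begin{proof}
Let $u^-$ consist of $\gamma$, the keys and the points of $s^*$, so that $|u^-|=n\ge2$.
Let $\xi'$ be the least of the ordinals $\Delta(\alpha,\gamma)$ for $\alpha\in u^-\cap\gamma$, and put $k_0:=\otp(C_{\xi_\omega}\cap\xi')$. By (F3), $k_0\ge k(\Theta)$.
The closed set $F$ contains $\xi_{m'}$ for infinitely many odd $m'$, so it contains $\xi_\omega$.

Choose $q\ge2$ with $\varphi_F(q)=s_0$, and $\delta\in\acc(E')$ with $\max(s)<\delta<\hat\delta$.
As $C_\delta$ has order type $\omega$ and the sets $F^{\le k}$ are finite, we can successively choose $\epsilon_1<\delta_1\le\dots\le\epsilon_q<\delta_q<\delta$, with all $\delta_j\in E'$, such that:
\begin{enumerate}
\item[(a)] $\epsilon_1$ lies above $s$ and above $(F^{\le h(\delta)}\cup F^{\le h(\xi_\omega)})\cap\delta$;
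\item[(b)] $\epsilon_2$ lies above $F^{\le h(\delta_1)}\cap\delta$;
\item[(c)] $C_\delta$ misses each $(\epsilon_j,\delta_j)$, and meets $[\delta_j,\epsilon_{j+1}]$ for each $j<q$.
\end{enumerate}
Let $\delta'\in E\cap(\epsilon_q,\delta_q)$ be given by Lemma~\ref{osc}. The ordinals $\delta_1,\delta',\delta$ all belong to $F$.
Choose an odd $m'>m$ such that $\xi:=\xi_{m'}$ belongs to $F$ and lies above $F^{\le h(\delta')}\cap\xi_\omega$. In particular, $h(\xi)>h(\delta')$.
Finally, by (F2), choose $y\in Z_{m'}\cap\delta'$ above $s$ and above $F^{\le h(\xi)}\cap\delta'$.

Let $u:=u^-\cup\{y\}$. The point $y$ has the largest mark and is the only odd point. It lies above $s^*$ and below the keys. So Rule (R3) applies, with our $F$, $\xi$ and $\xi'$. We check its computations in order.

$\br$ As $\delta'\in F^{\le h(\xi)}$, the choice of $y$ gives $\min(F^{\le h(\xi)}\setminus y)=\delta'$.

$\br$ By (a), $h(\delta')>h(\xi_\omega)$. So the choice of $\xi$ gives $\min(F^{\le h(\delta')}\setminus\xi)=\xi_\omega$, and the rule recovers $k_0$.

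$\br$ We have $C_{\delta'}(k_0)\in(\epsilon_1,\delta_1)$. So the least value $k$ of $h$ on $F\cap(C_{\delta'}(k_0),\delta')$ is at most $h(\delta_1)$, and by (a) it is greater than $h(\delta)$.
Hence $\delta\in F^{\le k-1}$, while by (b) this set misses $[\delta',\delta)$. The rule therefore recovers $\delta$.

$\br$ By (c) and the choice of $\delta'$, there are exactly $q$ sets of the form $C_\delta\cap C_{\delta'}(j)$ with $k_0\le j<\omega$.

Thus $\mathbf t(u)=\varphi_F(q)=s_0$.
\end{proof}
The theorem follows.
\end{proof}

\section{From transformations to colorings}\label{colorings}

\begin{proof}[Proof of Theorem~C]
The implications from right to left are immediate.
Conversely, given $f:[\omega_n]^{<\omega}\rightarrow\theta$, apply the relation in dimension $n+1$ to $f\circ\mathbf t$, obtaining a set $X$ of size $\kappa$.
Theorem~A gives $Y$ of size $\kappa$ with $f\img[Y]^{<\omega}\s(f\circ\mathbf t)\img[X]^{n+1}$.
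\end{proof}

Theorem~B is the case $k=1$ of the following.

\begin{cor}
For $1\le k\le n$, $\omega_n\rightarrow[\omega_k]^{n+1}_{\omega_k}$ iff $(\omega_n,\omega_k)\twoheadrightarrow(\omega_k,\omega_{k-1})$.
\end{cor}
\begin{proof}
The implication from right to left is immediate.
For the converse, suppose that $f:[\omega_n]^{<\omega}\rightarrow\omega_k$ takes $\aleph_k$ many values on $[Y]^{<\omega}$ whenever $|Y|=\aleph_k$.
By \cite{Tod87}, there is a coloring $c$ witnessing $\omega_k\nrightarrow[\omega_k]^2_{\omega_k}$.
Let $\langle(a_j,a'_j)\mid j<\omega\rangle$ list every pair of finite subsets of $\omega$ infinitely often.
For a finite $u\s\omega_n$ and $a\s\omega$, write $u^a:=\{x\in u\mid|u\cap x|\in a\}$.
For $u$ of size $j$, let $f'(u):=c(\{f(u^{a_j}),f(u^{a'_j})\})$ if the two values of $f$ differ, and $f'(u):=0$ otherwise.

Let $Y$ have order type $\omega_k$, and let $\tau<\omega_k$.
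There are finite $u_0,u_1\s Y$ with $f(u_0)\neq f(u_1)$ and $c(\{f(u_0),f(u_1)\})=\tau$.
End-extending $u_0\cup u_1$ inside $Y$ to a set $u$ of a suitable size $j$, we get $u^{a_j}=u_0$ and $u^{a'_j}=u_1$, so $f'(u)=\tau$.
Hence $\omega_n\nrightarrow[\omega_k]^{<\omega}_{\omega_k}$, and Theorem~C(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~D]
(1) We use Theorem~B to translate both partition relations.
A counterexample to $(\omega_{n+1},\omega_1)\twoheadrightarrow(\omega_1,\omega)$ is a counterexample to $(\omega_{n+1},\omega_n)\twoheadrightarrow(\omega_1,\omega)$, and it restricts to a counterexample to $(\omega_n,\omega_1)\twoheadrightarrow(\omega_1,\omega)$.
Conversely, let $f:[\omega_{n+1}]^{<\omega}\rightarrow\omega_n$ and $f':[\omega_n]^{<\omega}\rightarrow\omega_1$ be counterexamples to the last two statements. Then
$$u\mapsto\max\{f'(v)\mid v\s f\img\mathcal P(u)\}$$
is unbounded in $\omega_1$ on the finite subsets of every uncountable subset of $\omega_{n+1}$.

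(2) If $\omega_n\rightarrow[\omega_1]^{n+1}_{\omega_1}$, then Theorem~B gives an uncountable $M\prec L_{\omega_n}$ with $M\cap\omega_1$ countable.
The inverse of its transitive collapse is an elementary embedding $L_\alpha\rightarrow L_{\omega_n}$ with critical point below $|\alpha|$. By Kunen's theorem \cite[Theorem~21.1]{Kan03}, the existence of such an embedding implies that $0^\sharp$ exists.
\end{proof}

Our proof gives $Y\s X$ except in the case of Lemma~\ref{branch}. We do not know whether the following stronger form of Theorem~A holds.

\begin{q}
Is there a map $\mathbf t:[\omega_n]^{n+1}\rightarrow[\omega_n]^{<\omega}$ such that $[X]^{<\omega}\s\mathbf t\img[X]^{n+1}$ for every uncountable $X\s\omega_n$?
\end{q}

\end{document}
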